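# Exact decay for semilinear Schrödinger equations from two explicit barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ackermann and Dancer proved that solutions of $-\Delta u+Vu=f(u)$ decay at least as fast as the Green function $H$ of $-\Delta+V$, and that positive solutions are comparable to $H$ at infinity. Their proof rests on Ancona's comparison theorem for Green functions. We prove the full theorem, with its uniform constants, by applying the maximum principle to the two functions $H\pm H^{1+\varepsilon}$. We also give short proofs of their two theorems on the solution set for analytic $f$.

## 1. Statements and earlier work

Let $N\ge1$ and $V\in L^\infty(\mathbb R^N)$, with $\mu=\operatorname{ess\,inf}V>0$ and $\Lambda=\|V\|_\infty$. Put $T=-\Delta+V$. Let $H$ be the Green function of $T$ with pole $0$, that is, the solution of $TH=\delta_0$ that vanishes at infinity. Put $\varphi=\min\{1,H\}$ and $S_R=\{|x|=R\}$. Equations are understood weakly. We consider

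$$Tu=f(u),\qquad u\in H^1(\mathbb R^N)\cap L^\infty(\mathbb R^N).\tag{P}$$

The main theorem contains [AD, Theorem 2.3 and Corollary 2.4].

**Theorem 1.** *Given $\delta,C_1,C_2>0$, there is $R_0=R_0(\delta,N,\mu,\Lambda,C_1,C_2)$ for which (a) and (b) hold.*

*(a) If $|w(x)|\le C_1e^{-C_2|x|}$ and $u\in H^1(\mathbb R^N)$ solves $Tu=wu$, then*

$$\frac{|u(x)|}{H(x)}\le(1+\delta)\max_{S_R}\frac{|u|}{H}\qquad\text{for }|x|\ge R\ge R_0 .$$

*In particular, $u=O(e^{-\sqrt\mu|x|})$.*

*(b) If moreover $u>0$, then*

$$\frac{u(x)}{H(x)}\ge(1+\delta)^{-1}\min_{S_R}\frac{u}{H}\qquad\text{for }|x|\ge R\ge R_0 .$$

*(c) Let $v\in L^\infty(\mathbb R^N)$, let $|v|/H$ decay exponentially at infinity, and let $u\in H^1(\mathbb R^N)$ solve $Tu=v$. Then $u=u_1-u_2$, where the $u_i$ are continuous, $Tu_1=v^+$ and $Tu_2=v^-$. Each $u_i$ is either zero or lies between two positive multiples of $\varphi$.*

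*(d) Let $f$ be continuous, with $f(s)=O(|s|^q)$ as $s\to0$ for some $q>1$, and let $u$ solve (P). Then $w=f(u)/u$ (taken to be $0$ where $u=0$) and $v=f(u)$ satisfy the hypotheses of (a) and (c). In particular $|u|\le C\varphi$. If $u\ge0$ and $u\not\equiv0$, then $u\ge a\varphi$ for some $a>0$.*

To state the consequences, let $X_\alpha$, for $\alpha>0$, be the Banach space of continuous functions with finite norm $\sup|u|/\varphi^\alpha$. Put

$$Y=X_1\cap C^1_b(\mathbb R^N)\cap H^1(\mathbb R^N),$$

with the sum of the three norms. These are the spaces of [AD], since truncating $H$ at another level gives equivalent norms. Let $K$ be the set of nonzero solutions of (P), let $K_+=\{u\in K:u\ge0\}$, and put

$$J(u)=\frac12\int(|\nabla u|^2+Vu^2)-\int F(u),\qquad F(s)=\int_0^sf .$$

In Theorems 2 and 3 we assume $f\in C^1(\mathbb R)$, $f(0)=f'(0)=0$, and one of the following conditions.

* **(i)** $f$ is real analytic on $\mathbb R$. In this case put $\mathcal K=K$ and $q=2$.
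* **(ii)** $f$ is real analytic on $(0,\infty)$, and for every $M>0$ there are $q>1$ and $A$ such that $|f^{(k)}(s)|\le A^{k+1}k!\,s^{q-k}$ for $0<s\le M$ and $k\ge0$. In this case put $\mathcal K=K_+$.

Hypothesis (F2) of [AD] implies (i), and (F3) implies (ii). The next two statements therefore contain [AD, Theorems 3.2 and 4.1].

**Theorem 2.** *The set $\mathcal K$ lies in $Y$. In the topology of $Y$, it is locally path connected and $J$ is locally constant on it.*

**Theorem 3.** *Assume also that $V$ is $\mathbb Z^N$-periodic and that $|f(s)|\le C(1+|s|^p)$, where $p>1$ and $(N-2)p<N+2$. Put $c_0=\inf J(K)$. Assume that every sequence $(u_n)$ in $K$ with $\limsup J(u_n)<2c_0$ is bounded in $H^1$. Then $J(\mathcal K)$ has no accumulation point in $[c_0,2c_0)$.*

### Earlier work

For constant $V$, exact asymptotics of positive solutions go back to Gidas, Ni and Nirenberg [GNN]. Rabier and Stuart [RS] proved exponential decay for general quasilinear equations. For $V\equiv\mu$ their result gives every exponent below $\sqrt\mu$.

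Theorems 1–3, for Hölder continuous $V$ and under (F2) or (F3) where relevant, are due to Ackermann and Dancer [AD]. Theirs is the only proof I know. It first establishes some exponential decay by an energy iteration. It then cuts off $w$, introduces the Green function of the perturbed operator, and compares that function with $H$ by a deep theorem of Ancona [An]. Their proof of Theorem 2 also uses the triangulation of analytic sets.

### What is new

The contribution is the proof of Theorem 1. It rests on the inequality

$$T(H^{1+\varepsilon})\le-\varepsilon\mu H^{1+\varepsilon}.$$

Since $H$ decays at most exponentially, every exponentially decaying $w$ is $o(H^\varepsilon)$ for small $\varepsilon$. So $H-H^{1+\varepsilon}$ is a supersolution and $H+H^{1+\varepsilon}$ is a subsolution of $T-w$ near infinity, and both are asymptotic to $H$. This removes Ancona's theorem, the perturbed Green function and the energy iteration. Hölder continuity of $V$ is not needed either.

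Making supersolutions from powers of positive solutions is a classical device; see the "supersolution construction" in [DFP]. For Theorem 2 we keep the plan of [AD], namely weighted spaces and a finite-dimensional reduction. We obtain analyticity in both cases from one Taylor estimate, and we replace triangulation by Łojasiewicz's gradient inequality and his gradient flow argument [Ł]. The proof of Theorem 3 is the usual concentration-compactness argument, written out. No result of [AD] is used.

## 2. Standard tools

Theorem 1 needs only the Lax–Milgram lemma, which gives a bounded inverse $T^{-1}:L^2\to H^1$, and three textbook facts.

**(R) Interior regularity** [GT, Chapters 8 and 9]. Let $c,g$ be bounded, and let $z\in H^1(B)$ solve $-\Delta z+cz=g$ in $B=B_1(x)$. Then $z\in C^1(B)\cap H^2_{\rm loc}(B)$, and

$$|z(x)|+|\nabla z(x)|\le C(N,\|c\|_\infty)\big(\|z\|_{L^2(B)}+\|g\|_{L^\infty(B)}\big).$$

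In particular, a solution in $H^1(\mathbb R^N)$ belongs to $C^1_b$, and it tends to $0$ at infinity if $g$ does.

**(M) Maximum principle.** Let $\Omega$ be open and $0\le c\in L^\infty(\Omega)$. Let $z_1,z_2\in C(\overline\Omega)\cap H^1_{\rm loc}(\Omega)$ tend to $0$ at infinity. If $(-\Delta+c)(z_1-z_2)\le0$ in $\Omega$ and $z_1\le z_2$ on $\partial\Omega$, then $z_1\le z_2$ in $\Omega$. To see this, test with $(z_1-z_2-t)^+$ for $t>0$, which has compact support in $\Omega$.

We also use the strong form [GT, §8.7]: for bounded $c$, a continuous nonnegative weak supersolution of $-\Delta+c$ on $\mathbb R^N$ is positive or identically zero.

**(G) Rough bounds for $H$.** Let $E_\lambda$ be the Bessel kernel, the Green function of $-\Delta+\lambda$. It is positive, radially decreasing, and asymptotic at infinity to a positive multiple of $|x|^{(1-N)/2}e^{-\sqrt\lambda|x|}$. Green functions decrease when the potential increases, so

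$$E_\Lambda\le H\le E_\mu .$$

(Indeed, $H$ is the fixed point of the $L^1$-contraction $h\mapsto E_\Lambda+E_\Lambda*((\Lambda-V)h)$, which preserves the set $\{E_\Lambda\le h\le E_\mu\}$.) With $\kappa=1+\sqrt\Lambda$, it follows that

$$H\ge\gamma e^{-\kappa|x|}\quad(x\ne0),\qquad H\le\gamma^{-1}e^{-\sqrt\mu|x|}\quad(|x|\ge1),\tag{1}$$

where $\gamma=\gamma(N,\mu,\Lambda)>0$. Away from $0$, the function $\Delta H=VH$ is locally bounded, so $H\in C^1\cap H^2_{\rm loc}$ there.

## 3. Proof of Theorem 1

For $\varepsilon>0$, the chain rule and $\Delta H=VH$ give, away from the origin,

$$T(H^{1+\varepsilon})=-\varepsilon VH^{1+\varepsilon}-\varepsilon(1+\varepsilon)H^{\varepsilon-1}|\nabla H|^2\le-\varepsilon\mu H^{1+\varepsilon}.$$

Hence the functions $H_\pm=H\pm H^{1+\varepsilon}$ satisfy

$$TH_-\ge\varepsilon\mu H^{1+\varepsilon},\qquad TH_+\le-\varepsilon\mu H^{1+\varepsilon}.\tag{2}$$

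**(a) and (b).** Take $\varepsilon=C_2/(2\kappa)$. By (1), $|w|/H^\varepsilon\le C_1\gamma^{-\varepsilon}e^{-C_2|x|/2}$. So there is $R_0\ge1$, depending only on the listed constants, such that for $|x|\ge R_0$

$$|w|\le\mu,\qquad 2|w|\le\varepsilon\mu H^\varepsilon,\qquad H^\varepsilon\le\frac{\delta}{1+\delta}.$$

In this region $V-w\ge0$ and

$$(1+\delta)^{-1}H\le H_-\le H\le H_+\le(1+\delta)H .$$

Also $|w|H_\pm\le2|w|H\le\varepsilon\mu H^{1+\varepsilon}$, so (2) gives

$$(T-w)H_+\le0\le(T-w)H_- .$$

By (R), $u$ is continuous and tends to $0$ at infinity. Fix $R\ge R_0$, and let $M$ and $m$ be the maximum and minimum of $|u|/H$ on $S_R$. The inequalities

$$\pm u\le(1+\delta)MH_-\qquad\text{and, if }u>0,\qquad u\ge(1+\delta)^{-1}mH_+$$

hold on $S_R$. By (M) they hold for all $|x|\ge R$. Since $H_-\le H\le H_+$, this proves the two estimates. The bound $u=O(e^{-\sqrt\mu|x|})$ follows from (1).

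**(c).** We first show that for every $\varepsilon>0$ there is $C_\varepsilon$ such that, for measurable $g$,

$$|g|\le\varphi^{1+\varepsilon}\quad\Longrightarrow\quad\|T^{-1}g\|_Y\le C_\varepsilon.\tag{3}$$

By Lax–Milgram and (R), $z=T^{-1}g$ tends to $0$ at infinity and is bounded in $H^1\cap C^1_b$ independently of $g$. Choose $R$ so that $H^\varepsilon\le\frac12$ for $|x|\ge R$. Then choose $A\ge1/(\varepsilon\mu)$, independent of $g$, so that $|z|\le AH_-$ on $S_R$. By (2), $T(AH_-)\ge|g|$. So (M) gives $|z|\le AH_-\le A\varphi$ for $|x|\ge R$. Since $\varphi$ has a positive lower bound on $B_R$, (3) follows.

By (1), the hypothesis on $v$ gives $|v|\le C\varphi^{1+\varepsilon}$ for some $C,\varepsilon>0$. Put $u_1=T^{-1}v^+$ and $u_2=T^{-1}v^-$. Then $u=u_1-u_2$, and $0\le u_i\le C'\varphi$ by (M) and (3). If $u_i\not\equiv0$, then $u_i>0$, so $u_i\ge aH$ on $S_1$ for some $a>0$. Since $Tu_i\ge0$, (M) extends this inequality to $|x|\ge1$. On $\overline B_1$, $u_i$ has a positive minimum. This proves (c).

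**(d).** The function $w=f(u)/u$ is bounded and satisfies $|w|\le C|u|^{q-1}$. By (R), $u\to0$ at infinity, so $V-w\ge\mu/2$ outside a ball. With $\nu=\sqrt{\mu/2}$ we have

$$\Big(-\Delta+\frac\mu2\Big)e^{-\nu|x|}=\frac{(N-1)\nu}{|x|}\,e^{-\nu|x|}\ge0\qquad(x\ne0).\tag{4}$$

So (M) gives $|u|\le Ce^{-\nu|x|}$, and $w$ decays exponentially. Now (a) gives $|u|\le C\varphi$. Hence $|f(u)|/H=|w||u|/H$ decays exponentially too. If $u\ge0$ and $u\not\equiv0$, then $u>0$ by the strong maximum principle, and (b) gives $u\ge a\varphi$. ∎

## 4. Proof of Theorem 2

We use two further classical results.

* **Inverse function theorem** [BT, Chapter 4]. An analytic map between Banach spaces whose derivative at a point is invertible has an analytic local inverse there.
* **Gradient inequality** [Ł]. If $g$ is real analytic near $0\in\mathbb R^d$, there are $C>0$ and $\theta\in(0,1)$ such that, near $0$,

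$$|g(\xi)-g(0)|^\theta\le C|\nabla g(\xi)|.\tag{5}$$

Fix $u\in\mathcal K$. Theorem 1(d) applies, since in case (ii) only the values of $f$ on $[0,\infty)$ matter. Together with (R) it gives $u\in Y$, and in case (ii) it gives $u\ge a\varphi$. Thus every solution of (P) that is close to $u$ in $Y$ belongs to $\mathcal K$. By (3), $T^{-1}:X_\alpha\to Y$ is bounded for every $\alpha>1$.

**Step 1: analyticity.** There is $B$ such that, for all small $h\in Y$,

$$|f^{(k)}(u+h)|\le B^{k+1}k!\,\varphi^{q-k}\qquad(k\ge0).\tag{6}$$

In case (ii) this holds because $\frac a2\varphi\le u+h\le C\varphi$. In case (i) it follows for $k\ge2$ from Cauchy's estimates on a compact interval and $\varphi\le1$. For $k=0,1$ it follows from $f(s)=O(s^2)$, $f'(s)=O(|s|)$ and $|u+h|\le C\varphi$.

By (6), the $k$-linear map $(h_1,\dots,h_k)\mapsto f^{(k)}(u)h_1\cdots h_k/k!$ from $Y^k$ to $X_q$ has norm at most $B^{k+1}$. Likewise, the Lagrange remainder of order $k$ in Taylor's formula for $f(u+h)$ has $X_q$-norm at most $B^{k+1}\|h\|_Y^k$. Hence, for small $h$,

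$$f(u+h)=\sum_{k\ge0}\frac{f^{(k)}(u)}{k!}h^k$$

is a convergent power series from $Y$ to $X_q$. Since $\varphi^{q+1}$ is integrable, termwise integration shows that $\int F(u+h)$ is a convergent power series as well. Therefore $J(u+h)$ and

$$\Gamma(h)=u+h-T^{-1}f(u+h)\in Y$$

are analytic near $h=0$. The zeros of $\Gamma$ near $0$ are exactly the small $h$ with $u+h\in\mathcal K$.

**Step 2: reduction to finite dimensions.** Choose $\beta\in(0,1)$ with $\beta+q-1>1$. The inclusion $Y\hookrightarrow X_\beta$ is compact, by Arzelà–Ascoli and because $\varphi^{1-\beta}\to0$ at infinity. The operator $I-\Gamma'(0)$ factors as

$$Y\hookrightarrow X_\beta\xrightarrow{\ f'(u)\ }X_{\beta+q-1}\xrightarrow{\ T^{-1}\ }Y,$$

so it is compact. By the Fredholm alternative, there is an operator $P$ with finite-dimensional range $E$ such that $\Gamma'(0)+P$ is invertible. Let $\Psi$ be the analytic local inverse of $\Gamma+P$, with $\Psi(0)=0$. Then

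$$\Gamma(\Psi(\xi))=\xi-P\Psi(\xi),$$

which can vanish only if $\xi\in E$. Give $E$ a Euclidean norm, and define analytic functions near $0\in E$ by

$$g(\xi)=|\xi-P\Psi(\xi)|^2,\qquad j(\xi)=J(u+\Psi(\xi)).$$

The map $\xi\mapsto u+\Psi(\xi)$ is a homeomorphism from $Z=g^{-1}(0)$ onto a neighbourhood of $u$ in $\mathcal K$.

**Step 3: $J$ is locally constant.** Solutions are critical points of $J$, so $\nabla j=0$ on $Z$. By (5) applied to $j$, we have $j=j(0)$ on $Z$ near $0$.

**Step 4: paths.** Following Łojasiewicz, consider the flow $\dot\xi=-\nabla g(\xi)$. Points of $Z$ are stationary. Along any other trajectory $g>0$, and as long as (5) applies,

$$|\dot\xi|\le Cg^{-\theta}|\nabla g|^2=-\frac{C}{1-\theta}\,\frac{d}{dt}\,g(\xi)^{1-\theta}.$$

So the length of the trajectory after time $t$ is at most $C'g(\xi(t))^{1-\theta}$. Trajectories starting at points $\xi_0$ of a small closed ball $D$ about $0$ therefore stay in the region where (5) holds, and converge. The limit $r(\xi_0)$ is a critical point of $g$, so it lies in $Z$ by (5). By Dini's theorem, $g(\xi(t))\downarrow0$ uniformly in $\xi_0\in D$. The length bound then shows that $\xi(t)\to r(\xi_0)$ uniformly.

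Thus $r:D\to Z$ is continuous and fixes $Z\cap D$. For $\xi_0\in Z\cap D$, the path $s\mapsto r(s\xi_0)$, $0\le s\le1$, joins $0$ to $\xi_0$ in $Z$. It stays in any prescribed neighbourhood of $0$ if $\xi_0$ is small. Since $u$ was arbitrary, path components of open subsets of $\mathcal K$ are open. This is local path connectedness. ∎

## 5. Proof of Theorem 3

We may assume $0<c_0<\infty$, since otherwise there is nothing to prove. Let $u_n\in\mathcal K$ and $J(u_n)\to c<2c_0$. It suffices to show that $J(u_n)=c$ along a subsequence, so we pass to subsequences freely.

By hypothesis, $(u_n)$ is bounded in $H^1$. The standard subcritical bootstrap bounds it in $L^\infty$, and (R) then bounds it in $C^1_b$.

Choose $\eta>0$ such that $|f(s)|\le\mu|s|/2$ for $|s|\le\eta$. Testing (P) with $u_n$ shows that $A_n=\{|u_n|\ge\eta\}$ is nonempty. Each point of $A_n$ is the centre of a ball of fixed radius on which $|u_n|\ge\eta/2$. By the $L^2$ bound, $A_n$ is therefore covered by a bounded number of unit balls centred in $A_n$.

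Pass to a subsequence and merge those balls whose mutual distances stay bounded. We obtain $\ell\ge1$, $R>0$ and points $y_n^1,\dots,y_n^\ell\in\mathbb Z^N$, with $|y_n^i-y_n^k|\to\infty$ for $i\ne k$, such that the balls $B_R(y_n^i)$ cover $A_n$ and each meets $A_n$. Outside these balls $V-f(u_n)/u_n\ge\mu/2$. So (4) and (M) give

$$|u_n(x)|\le C\sum_{i=1}^\ell e^{-\nu|x-y_n^i|}\qquad(x\in\mathbb R^N),\tag{7}$$

with $C$ independent of $n$.

Along a subsequence, $u_n(\cdot+y_n^i)$ converges locally uniformly and weakly in $H^1$ to a nonzero function $u^i$. By periodicity, $u^i\in\mathcal K$. Every solution satisfies $J(u)=\int Q(u)$, where $Q(s)=\frac12sf(s)-F(s)$, and $|Q(s)|\le Cs^2$ on bounded intervals. By (7), the contribution to $J(u_n)$ from outside $\bigcup_iB_L(y_n^i)$ tends to $0$ as $L\to\infty$, uniformly in $n$. Hence

$$c=\sum_{i=1}^\ell J(u^i)\ge\ell c_0,$$

which forces $\ell=1$.

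After translation we may assume $y_n^1=0$. By (7), $|f(u_n)/u_n|\le C_1e^{-C_2|x|}$ with $C_1,C_2$ independent of $n$. Theorem 1(a) therefore applies with one $R_0$ for all $n$, and shows that $(u_n)$ is bounded in $X_1$.

So $f(u_n)$ is bounded in $X_q$ and converges locally uniformly to $f(u^1)$. It thus converges in $X_\alpha$ for $1<\alpha<q$. By (3), $u_n=T^{-1}f(u_n)\to u^1$ in $Y$. Theorem 2 now gives $J(u_n)=J(u^1)=c$ for large $n$. ∎
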